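\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Weight Decay on Four Points:\\ An Elementary Proof of the Quasi-Banach Geometry\\ of Deep Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ongie and Parhi proved that weight decay on depth-$L$ ReLU networks gives rise to a $(2/L)$-normed quasi-Banach space. They also proved that its unit ball is nonconvex if $L>2$, the input and output dimensions are at least two, and the domain has an interior point. We give short, self-contained proofs of both statements. Completeness is deduced from that of the Lipschitz space, with no compactness argument. Nonconvexity, which originally rested on the weak$^*$ continuity of Jacobian minors, is obtained by following the four vertices of a square through the network. The tools are the parallelogram law and Bessel's inequality. An appendix extends nonconvexity to scalar outputs, where there are no $2\times2$ minors to use.

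\medskip\noindent\textbf{Keywords:} weight decay; representation costs; quasi-Banach spaces; ReLU networks; metric inequalities

\medskip\noindent\textbf{2020 Mathematics Subject Classification:} Primary 46A16, 68T07; Secondary 46B85.
\end{abstract}

\tableofcontents

\section{Introduction}

A penalty on the weights of a neural network expresses a preference among functions. This preference is measured by the \emph{representation cost}, the smallest penalty at which a function can be realized or approximated. For weight decay and one hidden ReLU layer, the representation cost is a seminorm with an explicit description~\cite{OWSS,SESS}. For linear networks of depth $L$, it is a power of the Schatten-$(2/L)$ quasi-norm~\cite{DKS,WEP}, so convexity is lost at depth three.

Ongie and Parhi~\cite{OP} showed that deep ReLU networks behave like deep linear ones in this respect. Their main result has two parts. The functions of finite cost form a $(2/L)$-normed quasi-Banach space~\cite[Theorem~9.3]{OP}, and for $L>2$ the unit ball of this space is nonconvex under mild hypotheses~\cite[Proposition~9.5]{OP}. The second part is the harder one, because it calls for a lower bound on the cost that holds for limits of networks of unbounded width. Their bound involves Jacobians, which converge only weakly along such limits, and they pass to the limit using the theory of null Lagrangians~\cite{BCO}. We know of no other proof.

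In this paper, we prove both parts in full (Theorems~\ref{thm:complete} and~\ref{thm:nonconvex}) by elementary means. No lemma of~\cite{OP} is used.

\subsection{Overview and Goals}

Our goal is a lower bound that depends on \emph{finitely many function values}, since such a bound passes to limits automatically. Four values are enough. Suppose that every weight matrix has Frobenius norm at most one, and feed the network the square with vertices $\pm e_1,\pm e_2$. If the network acts on these points as $\operatorname{diag}(1-\varepsilon,\beta)$, then each layer must spend almost all of its norm on the first diagonal. The second diagonal is then shortened by a factor of order $\sqrt\varepsilon$ in the first layer, again in the second, and again in the last. For $L\ge3$, this gives
\begin{equation}
    |\beta|=O(\varepsilon^{3/2}).
\end{equation}
Convexity would permit $\beta=\varepsilon$. Lemma~\ref{lem:four} makes this argument precise.

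\subsection{Roadmap}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:complete} establishes the quasi-Banach structure. Section~\ref{sec:nonconvex} proves nonconvexity and compares the argument with earlier work. Appendix~\ref{app:scalar} treats scalar outputs; it goes beyond the result of~\cite{OP} and is not needed to prove it.

\section{Preliminaries}\label{sec:prelim}

We work in the setting of~\cite[Section~9.2]{OP}. Throughout, $L\geq2$ is an integer, $p\coloneqq2/L$, and $\X\subset\R^d$ is any nonempty set with a base point $x_*$. We write $\norm{\cdot}$ for the Euclidean norm and $e_1,e_2,\ldots$ for the standard basis in any dimension.

\subsection{Networks and Weight Decay}

Let $\sigma=\max\{0,\cdot\}$ act entrywise. A \emph{network} is a map $f_\theta:\R^d\to\R^D$ of the form
\begin{equation}
    f_\theta=a_L\circ\sigma\circ a_{L-1}\circ\cdots\circ\sigma\circ a_1,
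    \qquad a_\ell(z)=W_\ell z+b_\ell,
\end{equation}
with hidden layers of any finite widths. Its parameter cost is $C_L(\theta)\coloneqq\frac1L\sum_{\ell=1}^L\norm{W_\ell}_F^2$. Since $\sigma$ is $1$-Lipschitz, the inequality of arithmetic and geometric means bounds the Lipschitz constant:
\begin{equation}\label{eq:amgm}
    |f_\theta|_{\Lip}\le\prod_{\ell=1}^L\norm{W_\ell}_F\le C_L(\theta)^{L/2}.
\end{equation}
We use two standard operations on networks (cf.~\cite{NTS,OP}).
\begin{itemize}
    \item \emph{Addition.} Given two networks, stack their first weight matrices, combine their intermediate matrices block-diagonally, and place their last matrices side by side. Stack the hidden biases and add the output biases. Both the functions and the costs add.
    \item \emph{Rescaling.} Let $\gamma_1,\ldots,\gamma_{L-1}>0$ and $\gamma_L\in\R$. Replacing each $(W_\ell,b_\ell)$ by $(\gamma_\ell W_\ell,\gamma_1\cdots\gamma_\ell\, b_\ell)$ multiplies $f_\theta$ by $\gamma_1\cdots\gamma_L$, because $\sigma$ is positively homogeneous.
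\end{itemize}

\subsection{The Representation Cost and the Native Space}

Let $\B\coloneqq\Lip(\X;\R^D)$ be the Banach space of Lipschitz maps with norm $\norm{f}_\B\coloneqq\max\{|f|_{\Lip},\norm{f(x_*)}\}$. Networks belong to $\B$ by restriction. The space $\B$ has a standard predual, built from the Arens--Eells space~\cite[Chapter~3]{Weaver}, which by construction contains the functionals $f\mapsto\ang{y,f(x)}$. We need only the following two properties of the resulting weak$^*$ topology $w^*$: it is a vector-space topology coarser than the norm topology, and point evaluations are $w^*$-continuous.

\begin{definition}
The \emph{representation cost} of $f\in\B$ is
\begin{equation}\label{eq:R}
    R_L(f)\coloneqq\sup_{\mathcal O\ni f}\ \inf\{C_L(\theta):f_\theta\in\mathcal O\},
\end{equation}
where $\mathcal O$ ranges over $w^*$-open sets and $\inf\varnothing=+\infty$. The \emph{native space} is $\F_L\coloneqq\{f\in\B:R_L(f)<+\infty\}$, and
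\begin{equation}
    \norm{f}_{\F_L}\coloneqq\max\{R_L(f)^{L/2},\norm{f(x_*)}\}.
\end{equation}
\end{definition}

Formula~\eqref{eq:R} is the $w^*$-lower semicontinuous regularization used in~\cite{OP}, with the limit inferior written out. A \emph{$p$-seminorm} is a nonnegative, absolutely homogeneous function on a vector space whose $p$th power is subadditive. It is a \emph{$p$-norm} if it vanishes only at zero. A $p$-norm obeys the triangle inequality up to the factor $2^{1/p-1}$, so a complete $p$-normed space is quasi-Banach.

\section{Native Spaces and Completeness}\label{sec:complete}

All the properties of $R_L$ needed in this section can be read off its epigraph.

\begin{theorem}[{\cite[Theorem~9.3]{OP}}]\label{thm:complete}
For every $L\ge2$, the set $\F_L$ is a vector space on which $R_L^{L/2}$ is a $(2/L)$-seminorm and $\norm{\cdot}_{\F_L}$ is a complete $(2/L)$-norm.
\end{theorem}

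\begin{proof}
Let $S\coloneqq\{(f_\theta,r):r\ge C_L(\theta)\}\subset(\B,w^*)\times\R$. By~\eqref{eq:R}, its closure is
\begin{equation}
    \overline S=\{(f,r):R_L(f)\le r\}.
\end{equation}
In particular, $R_L$ is $w^*$-lower semicontinuous. Addition of networks gives $S+S\subset S$. For $\alpha\ne0$, rescaling with $|\gamma_\ell|=|\alpha|^{1/L}$ shows that $(f,r)\mapsto(\alpha f,|\alpha|^pr)$ maps $S$ into itself. By~\eqref{eq:amgm}, each $(f,r)\in S$ satisfies $\norm{f(x)-f(y)}\le r^{L/2}\norm{x-y}$ for all $x,y\in\X$. These three properties pass to $\overline S$ by continuity, and so
\begin{equation}\label{eq:three}
    R_L(f+g)\le R_L(f)+R_L(g),\qquad
    R_L(\alpha f)\le|\alpha|^pR_L(f),\qquad
    |f|_{\Lip}\le R_L(f)^{L/2}.
\end{equation}
The middle inequality is an equality, as we see by applying it to $\alpha f$ and $1/\alpha$. Also $R_L(0)=0$. Hence $\F_L$ is a vector space and $R_L^{L/2}$ is a $p$-seminorm. Since $p\le1$, the function $\norm{\cdot}_{\F_L}$ is a maximum of two $p$-seminorms. It dominates $\norm{\cdot}_\B$ by~\eqref{eq:three}, so it is a $p$-norm.

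A Cauchy sequence $(f_n)$ in $\F_L$ is therefore Cauchy in $\B$. It converges to some $f\in\B$ in norm, and hence in $w^*$. Lower semicontinuity gives
\begin{equation}
    R_L(f_n-f)\le\liminf_{m\to\infty}R_L(f_n-f_m)\longrightarrow0\qquad(n\to\infty).
\end{equation}
Thus $f\in\F_L$, and $\norm{f_n-f}_{\F_L}\to0$ because $f_n(x_*)\to f(x_*)$.
\end{proof}

\section{Quadrilaterals and Nonconvexity}\label{sec:nonconvex}

We first describe the mechanism in the linear case. This serves as motivation only.

\subsection{Warm-Up: Products of Matrices}

Suppose that $\operatorname{diag}(1-\varepsilon,\varepsilon)=W_L\cdots W_1$ with $0<\varepsilon<1$ and all $\norm{W_\ell}_F\le1$. Each factor has a singular value of at least $1-\varepsilon$, which leaves at most $\sqrt{2\varepsilon}$ for any other. Each factor thus multiplies areas by at most $\sqrt{2\varepsilon}$, and $\varepsilon(1-\varepsilon)\le(2\varepsilon)^{L/2}$. For $L>2$, this fails when $\varepsilon$ is small.

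A ReLU can increase the area spanned by finitely many points, but it cannot increase their distances. We therefore replace area by the diagonals of a quadrilateral, whose inner product is determined by distances.

\subsection{A Four-Point Inequality}

A \emph{quadrilateral} is any list $(z_1,z_2,z_3,z_4)$ of points in a Euclidean space. Its \emph{sides} are the four distances $\norm{z_i-z_{i+1}}$, with $z_5=z_1$. Its \emph{half-diagonals} are the vectors $u=(z_1-z_3)/2$ and $v=(z_2-z_4)/2$. Expanding the squares gives the classical identity
\begin{equation}\label{eq:diagonals}
    8\ang{u,v}=\norm{z_2-z_3}^2+\norm{z_4-z_1}^2-\norm{z_1-z_2}^2-\norm{z_3-z_4}^2.
\end{equation}

Call a network \emph{normalized} if $\norm{W_\ell}_F\le1$ for all $\ell$. For $d\geq 2$ and $0<s\le1$, let $Q_s\coloneqq(e_1,se_2,-e_1,-se_2)$. Outside the appendix, only the square $Q_1$ is used. Given a network, let $u_\ell,v_\ell$ be the half-diagonals of the image of $Q_s$ just after $a_\ell$ is applied. Thus $u_L,v_L$ are the half-diagonals of $f_\theta(Q_s)$.

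\begin{lemma}\label{lem:four}
Let $L\ge3$, let $f_\theta$ be normalized, and let $0<t\le1/2$. Suppose that $\norm{u_L}^2$ and the four squared sides of $f_\theta(Q_s)$ are all at least $1-t^2$. Then
\begin{equation}
    \norm{v_2}\le2t^2\qquad\text{and}\qquad\dist(v_L,\R u_L)\le2t^3.
\end{equation}
\end{lemma}

\begin{proof}
The maps $a_\ell$ and $\sigma$ are $1$-Lipschitz, so no side or diagonal grows as the quadrilateral moves through the network. The assumed lower bounds therefore hold at every stage. The first layer gives
\begin{equation}\label{eq:first}
    \norm{u_1}^2+\norm{v_1}^2=\norm{W_1e_1}^2+s^2\norm{W_1e_2}^2\le1,
    \qquad\text{so}\qquad\norm{v_1}\le t.
\end{equation}

\emph{The diagonals stay almost orthogonal.} The quadrilateral $a_1(Q_s)$ is a parallelogram. By~\eqref{eq:first}, its squared sides $\norm{u_1+v_1}^2$ and $\norm{u_1-v_1}^2$ have sum at most $2$. Each is at least $1-t^2$, so each is at most $1+t^2$. At this and every later stage, then,
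\begin{equation}\label{eq:pinch}
    1-t^2\le\norm{u}^2\le1\qquad\text{and all squared sides lie in }[1-t^2,1+t^2].
\end{equation}
Now~\eqref{eq:diagonals} gives $|\ang{u_\ell,v_\ell}|\le t^2/2$. As $\norm{u_\ell}\ge1/2$, the component of $v_\ell$ along $u_\ell$ has length at most $t^2$. Hence
\begin{equation}\label{eq:along}
    \norm{v_\ell}\le\dist(v_\ell,\R u_\ell)+t^2.
\end{equation}

\emph{Each layer contracts the orthogonal component.} Let $\ell\ge2$ and let $u,v$ be the half-diagonals entering $a_\ell$, so that $u_\ell=W_\ell u$, $v_\ell=W_\ell v$, and $\norm{v}\le\norm{v_{\ell-1}}$. For a unit vector $n\perp u$, Bessel's inequality applied to the rows of $W_\ell$, together with~\eqref{eq:pinch}, yields
\begin{equation}
    \norm{W_\ell n}^2\le\norm{W_\ell}_F^2-\frac{\norm{W_\ell u}^2}{\norm{u}^2}\le t^2.
\end{equation}
Writing $v^\perp$ for the component of $v$ orthogonal to $u$, we obtain
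\begin{equation}\label{eq:across}
    \dist(v_\ell,\R u_\ell)\le\norm{W_\ell v^\perp}\le t\norm{v_{\ell-1}}.
\end{equation}

By~\eqref{eq:first}, \eqref{eq:along}, and~\eqref{eq:across}, we have $\norm{v_2}\le2t^2$. Since $L\ge3$, also $\norm{v_{L-1}}\le\norm{v_2}\le2t^2$. Applying~\eqref{eq:across} with $\ell=L$ finishes the proof.
\end{proof}

\subsection{Nonconvexity of the Unit Ball}

Suppose that $\X$ contains the closed ball with center $x_0$ and radius $\rho>0$. For $f\in\B$ and $\norm{x}\le1$, put $\widetilde f(x)\coloneqq f(x_0+\rho x)/\rho$. The next observation connects $R_L$ to normalized networks.

\begin{lemma}\label{lem:approx}
If $R_L(f)<1$, then on any finite subset of the unit ball of $\R^d$, the function $\widetilde f$ is a limit of normalized networks.
\end{lemma}

\begin{proof}
By~\eqref{eq:R} and the $w^*$-continuity of point evaluations, $\widetilde f$ is a limit on that set of functions $\widetilde{f_\theta}$ with $C_L(\theta)<1$. Such a function is a network with weights $\rho W_1,W_2,\ldots,W_{L-1},W_L/\rho$, whose Frobenius norms have product less than one by~\eqref{eq:amgm}. If this product is zero, the network is constant and can be realized with zero weights. Otherwise, rescale with $\gamma_1\cdots\gamma_L=1$ to make all $L$ norms equal.
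\end{proof}

\begin{theorem}[{\cite[Proposition~9.5]{OP}}]\label{thm:nonconvex}
If $L>2$, $d,D\ge2$, and $\X$ has nonempty interior, then neither of the sets
\begin{equation}\label{eq:balls}
    \{R_L\le1\}=\{R_L^{L/2}\le1\}\qquad\text{and}\qquad\{\norm{\cdot}_{\F_L}\le1\}
\end{equation}
is convex. Hence $R_L^{L/2}$ is not a seminorm and $\norm{\cdot}_{\F_L}$ is not a norm.
\end{theorem}

\begin{proof}
We use the same two ridge functions as~\cite{OP},
\begin{equation}
    f_k(x)\coloneqq\sigma\big(\ang{e_k,x-x_0}+\rho\big)\,e_k+c_k,\qquad k=1,2,
\end{equation}
with $c_k$ chosen so that $f_k(x_*)=0$. Each is a network with weights $e_k^\top,1,\ldots,1,e_k$ and cost one, so it lies in both balls. Let
\begin{equation}
    h\coloneqq\alpha f_1+\beta f_2,\qquad\alpha\coloneqq0.98,\qquad\beta\coloneqq0.018,\qquad t\coloneqq0.2.
\end{equation}
The quadrilateral $\widetilde h(Q_1)$ has half-diagonals $u=\alpha e_1$ and $v=\beta e_2$, and all its squared sides equal $\alpha^2+\beta^2$. Thus
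\begin{equation}
    \alpha^2+\beta^2>\norm{u}^2=0.9604>1-t^2
    \qquad\text{and}\qquad
    \dist(v,\R u)=0.018>2t^3.
\end{equation}
These strict inequalities persist under small perturbations of the four vertices. By Lemma~\ref{lem:four}, $\widetilde h$ is not a limit of normalized networks on $Q_1$. So $R_L(h)\ge1$ by Lemma~\ref{lem:approx}. By homogeneity, the convex combination $h/(\alpha+\beta)$ of $f_1$ and $f_2$ has cost at least $0.998^{-p}>1$, and it lies in neither ball.
\end{proof}

\begin{remark}
The proof evaluates functions at only four points, and $e_1,e_2\in\R^d$ may be any orthonormal pair. It is therefore enough that $\X$ contain the vertices of a square. In particular, nonconvexity already occurs on a data set of size four.
\end{remark}

\subsection{Discussion}

We now compare these arguments with earlier work. Adding and rescaling networks is the method of Neyshabur, Tomioka, and Srebro~\cite{NTS}, whose sufficient condition for convexity covers weight decay up to depth two. The last step in the proof of Theorem~\ref{thm:complete} is the familiar Fatou-type argument, which also appears in~\cite{OP}. There, the limit is produced by splitting off the constants, identifying a separable predual of the complement, and applying the Banach--Alaoglu theorem. The inequality $\norm{\cdot}_\B\le\norm{\cdot}_{\F_L}$ makes these steps unnecessary.

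The main saving is in Theorem~\ref{thm:nonconvex}. Jacot~\cite{Jacot} used Jacobians to bound the cost of exactly realized functions from below. To obtain a Jacobian bound for $R_L$, Ongie and Parhi combine a recovery-sequence theorem, Rademacher's theorem, exterior powers, and the weak$^*$ continuity of minors in $W^{1,\infty}$~\cite[Appendices~A, B, and~D]{OP}. Lemmas~\ref{lem:four} and~\ref{lem:approx} replace all of these. Their route does give further information that ours does not, namely the exact value $R_L((f_1+f_2)/2)=2^{1-2/L}$ and a rank bound as $L\to\infty$.

Lemma~\ref{lem:four} combines two known ideas. The first is that a network whose Frobenius norms are barely large enough for its task must have layers close to rank one; see Golowich, Rakhlin, and Shamir~\cite{GRS} and Timor, Vardi, and Shamir~\cite{TVS}. The second is to control the diagonals of a quadrilateral by its sides, as in Enflo's notion of roundness~\cite{Enflo} and the diamond-graph argument of Lee and Naor~\cite{LN}. To our knowledge, the lemma itself is new.

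Convexity can be recovered by changing the model or the cost. Wang, Ergen, and Pilanci~\cite{WEP} obtain strong duality for parallel architectures with a modified regularizer. Nakhleh and Nowak~\cite{NN} obtain Banach spaces by taking an absolutely convex hull at each layer.

\section{Conclusion}

The quasi-Banach geometry of weight decay has two elementary sources. Completeness comes from lower semicontinuity and control of the Lipschitz norm. Nonconvexity comes from three successive contractions of one diagonal of a square. Our arguments do not address the case $d=1$, nor the question raised in~\cite{OP} of whether $\F_L$ has an equivalent norm.

\appendix

\section{Nonconvexity for Scalar Outputs}\label{app:scalar}

This appendix removes the hypothesis $D\ge2$ from Theorem~\ref{thm:nonconvex}. We first show that the inner product of the diagonals barely changes after the second layer. This reduces the problem to an inequality for single neurons.

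\begin{lemma}\label{lem:conserve}
Under the hypotheses of Lemma~\ref{lem:four}, $|\ang{u_L,v_L}-\ang{u_2,v_2}|\le8Lt^3$.
\end{lemma}

\begin{proof}
Consider one of the maps applied after $a_2$. Let $u,v$ be the half-diagonals before it and $u',v'$ those after it, and put $\Delta\coloneqq\ang{u,v}-\ang{u',v'}$. We know that $\norm{v}\le2t^2$ and, by~\eqref{eq:pinch}, that $\norm{u}^2-\norm{u'}^2\le t^2$.

If the map is affine with matrix $W$, then $0\preceq I-W^\top W\preceq I$. The Cauchy--Schwarz inequality for this form gives $|\Delta|\le t\norm{v}$.

If the map is $\sigma$, then each coordinate of $u$ and of $v$ is multiplied by a number in $[0,1]$. Hence
\begin{equation}
    \norm{u-u'}^2\le\norm{u}^2-\norm{u'}^2\le t^2\qquad\text{and}\qquad\norm{v-v'}\le\norm{v}.
\end{equation}
Let $z_1,\ldots,z_4$ be the vertices after $\sigma$, and let $m\coloneqq(z_1+z_3)/2$. The parallelogram law and~\eqref{eq:pinch} give
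\begin{equation}
    \norm{m-z_i}^2=\tfrac12\big(\norm{z_i-z_1}^2+\norm{z_i-z_3}^2\big)-\norm{u'}^2\le2t^2,\qquad i=2,4.
\end{equation}
The vector $v-v'$ is supported on the set $J$ of coordinates $j$ for which $z_i[j]=0$ for some $i\in\{2,4\}$. For such $j$ and $i$, nonnegativity of $z_1$ and $z_3$ gives $|u'[j]|\le m[j]=(m-z_i)[j]$. So $\sum_{j\in J}u'[j]^2\le4t^2$, and
\begin{equation}
    |\Delta|\le|\ang{u-u',v}|+|\ang{u',v-v'}|\le3t\norm{v}.
\end{equation}
Each of the last $L-2$ layers thus changes the inner product by at most $4t\cdot2t^2$.
\end{proof}

For a scalar function $\phi$ on the unit ball of $\R^d$, define the linear functionals
\begin{equation}
    U\phi\coloneqq\frac{\phi(e_1)-\phi(-e_1)}2,\qquad
    V_s\phi\coloneqq\frac{\phi(se_2)-\phi(-se_2)}2,\qquad
    T\coloneqq25V_{1/25}-5V_{1/5}.
\end{equation}

\begin{lemma}\label{lem:neuron}
If $\phi=\sigma(\ang{w,\cdot}+b)$, then $|U\phi|+\frac32|T\phi|\le\norm{w}$.
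\end{lemma}

\begin{proof}
The identity $\sigma(b+r)-\sigma(b-r)=r+\sgn(br)\min\{|b|,|r|\}$ gives
\begin{equation}
    2|U\phi|\le|w_1|+\min\{|b|,|w_1|\},\qquad
    2|T\phi|=\min\{25|b|,|w_2|\}-\min\{5|b|,|w_2|\}.
\end{equation}
If $5|b|\ge|w_2|$, then $T\phi=0$ and $|U\phi|\le|w_1|$. Otherwise, $|U\phi|+\frac32|T\phi|\le0.5|w_1|+0.85|w_2|$. This is at most $\norm{w}$ because $0.5^2+0.85^2<1$.
\end{proof}

\begin{theorem}
If $L>2$, $d\ge2$, $D=1$, and $\X$ has nonempty interior, then neither ball in~\eqref{eq:balls} is convex.
\end{theorem}

\begin{proof}
Let $f_\theta$ satisfy the hypotheses of Lemma~\ref{lem:four} for both $s=1/5$ and $s=1/25$. The vectors $u_\ell$ do not depend on $s$. Consider the shallow network
\begin{equation}
    \phi(x)\coloneqq\ang{u_2,a_2(\sigma(a_1(x)))}.
\end{equation}
Its input weights $w^{(j)}$ are the rows of $W_1$, and its output weights are the entries of $c\coloneqq W_2^\top u_2$. Thus $\sum_j|c[j]|\,\norm{w^{(j)}}\le\norm{c}\norm{W_1}_F\le\norm{u_2}$. We also have $U\phi=\norm{u_2}^2$ and $|Uf_\theta|=|u_L|\le\norm{u_2}\le1$. Summing Lemma~\ref{lem:neuron} over the neurons therefore gives
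\begin{equation}
    \tfrac32|T\phi|\le\norm{u_2}-\norm{u_2}^2\le1-|Uf_\theta|.
\end{equation}
For both values of $s$, Lemma~\ref{lem:conserve} says that $|(Uf_\theta)(V_sf_\theta)-V_s\phi|\le8Lt^3$. Consequently,
\begin{equation}\label{eq:six}
    \tfrac32(Uf_\theta)(Tf_\theta)\le1-|Uf_\theta|+360Lt^3.
\end{equation}

Now let $r\coloneqq\rho/25$ and define
\begin{equation}
    f_1(x)\coloneqq\sigma(\ang{e_1,x-x_0}+\rho)+c_1,\qquad
    f_2(x)\coloneqq-\sigma\big(2r-\sigma(\ang{e_2,x-x_0}+r)\big)+c_2,
\end{equation}
with constants chosen so that $f_k(x_*)=0$. After inserting scalar identity layers, both are depth-$L$ networks of cost one, so they lie in both balls. Up to constants, $\widetilde f_1(x)$ is $\ang{e_1,x}$, and $\widetilde f_2(x)$ is $\ang{e_2,x}$ clipped to $[-1/25,1/25]$.

For $0<\varepsilon\le1/16$, let $h\coloneqq(1-\varepsilon)f_1+0.9\,\varepsilon f_2$ and $t\coloneqq2\sqrt\varepsilon$. Then $U\widetilde h=1-\varepsilon$ and $T\widetilde h=0.72\,\varepsilon$. Moreover, $U\widetilde h$ and all sides of $\widetilde h(Q_s)$ are at least $1-2\varepsilon$, whose square exceeds $1-t^2$. If $R_L(h)<1$, then Lemma~\ref{lem:approx} provides normalized networks converging to $\widetilde h$ on the six vertices of $Q_{1/5}$ and $Q_{1/25}$. These eventually satisfy~\eqref{eq:six}, and in the limit
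\begin{equation}
    1.08\,\varepsilon(1-\varepsilon)\le\varepsilon+2880L\varepsilon^{3/2}.
\end{equation}
This is false for small $\varepsilon$. For such $\varepsilon$ we have $R_L(h)\ge1$, so the convex combination $h/(1-0.1\,\varepsilon)$ of $f_1$ and $f_2$ has cost greater than one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCO} J.~M. Ball, J.~C. Currie, and P.~J. Olver. Null Lagrangians, weak continuity, and variational problems of arbitrary order. \emph{J. Funct. Anal.}, 41:135--174, 1981.

\bibitem{DKS} Z.~Dai, M.~Karzand, and N.~Srebro. Representation costs of linear neural networks: Analysis and design. In \emph{Advances in Neural Information Processing Systems}, 2021.

\bibitem{Enflo} P.~Enflo. On the nonexistence of uniform homeomorphisms between $L_p$-spaces. \emph{Ark. Mat.}, 8:103--105, 1969.

\bibitem{GRS} N.~Golowich, A.~Rakhlin, and O.~Shamir. Size-independent sample complexity of neural networks. In \emph{Conference on Learning Theory}, 2018. arXiv:1712.06541.

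\bibitem{Jacot} A.~Jacot. Implicit bias of large depth networks: A notion of rank for nonlinear functions. In \emph{International Conference on Learning Representations}, 2023. arXiv:2209.15055.

\bibitem{LN} J.~R. Lee and A.~Naor. Embedding the diamond graph in $L_p$ and dimension reduction in $L_1$. \emph{Geom. Funct. Anal.}, 14:745--747, 2004.

\bibitem{NN} J.~Nakhleh and R.~D. Nowak. Deep neural variation spaces: A unifying perspective on depth and complexity. arXiv:2607.05546, 2026.

\bibitem{NTS} B.~Neyshabur, R.~Tomioka, and N.~Srebro. Norm-based capacity control in neural networks. In \emph{Conference on Learning Theory}, 2015. arXiv:1503.00036.

\bibitem{OP} G.~Ongie and R.~Parhi. Representation costs in data science: Foundations and the quasi-Banach spaces of deep neural networks. arXiv:2606.14954, 2026.

\bibitem{OWSS} G.~Ongie, R.~Willett, D.~Soudry, and N.~Srebro. A function space view of bounded norm infinite width ReLU nets: The multivariate case. In \emph{International Conference on Learning Representations}, 2020.

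\bibitem{SESS} P.~Savarese, I.~Evron, D.~Soudry, and N.~Srebro. How do infinite width bounded norm networks look in function space? In \emph{Conference on Learning Theory}, 2019. arXiv:1902.05040.

\bibitem{TVS} N.~Timor, G.~Vardi, and O.~Shamir. Implicit regularization towards rank minimization in ReLU networks. In \emph{Algorithmic Learning Theory}, 2023. arXiv:2201.12760.

\bibitem{WEP} Y.~Wang, T.~Ergen, and M.~Pilanci. Parallel deep neural networks have zero duality gap. In \emph{International Conference on Learning Representations}, 2023. arXiv:2110.06482.

\bibitem{Weaver} N.~Weaver. \emph{Lipschitz Algebras}. World Scientific, second edition, 2018.

\end{thebibliography}

\end{document}
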